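# Strongly Regular Graphs of Negative Latin Square Type from Abelian Groups of Non-Prime-Power Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $e\ge2$, let $q_1,\dots,q_s$ be prime powers congruent to $-1$ modulo $2e$, and put $n=(q_1\cdots q_s)^2$. We partition the non-zero elements of $\mathbb F_{q_1^4}\times\cdots\times\mathbb F_{q_s^4}$ into $e$ partial difference sets of negative Latin square type, each with $r=(n-1)/e$. The characteristics of the fields may all be different. Hence such partial difference sets exist with every rational density in abelian groups whose order has arbitrarily many prime divisors. We also obtain amorphic association schemes and distance-regular covers of complete graphs. For groups of order $m^4$, with $m$ composite, square-free and prime to $6$, we prove a converse which matches the construction up to a factor of $2$, and exactly when the density has odd denominator.

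## 1 Introduction

A strongly regular graph is of *negative Latin square type* if its parameters are
$$(n^2,\ r(n+1),\ r^2+3r-n,\ r^2+r). \tag{1}$$
We call $r/(n-1)$ its *density*; this is the proportion of pairs of vertices that are adjacent. Graphs of Latin square type arise from Latin squares of any order, but no comparable source of graphs with parameters (1) is known.

Bent functions supply some examples. Tan, Pott and Feng [15] obtained them from weakly regular ternary bent functions. Chee, Tan and Zhang [3], and independently Feng, Wen, Xiang and Yin [7], extended this to all odd primes. Other examples come from quadrics, cyclotomy and Galois rings [1, 6, 11, 14]. All of these are Cayley graphs of $p$-groups.

Much less is known for abelian groups whose order is not a prime power. To the best of our knowledge, the published non-trivial examples are the following.

- The reversible Hadamard difference sets of Turyn [17], Xia [20], Wilson and Xiang [19] and Chen [4] give $r=n/2$ and $r=n/2-1$.
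- The Paley type partial difference sets of Polhill [13] give $r=(n-1)/2$.
- Polhill [12] also obtained $r=(n-3)/2$, and its complement, in groups of order $9p^{4s}$.

In each family the density tends to $1/2$. There are non-abelian examples of order $100$ [8]. Wang [18] showed that, in abelian groups of non-prime-power order, $r$ is subject to strong restrictions.

In this paper we show that every rational density occurs in abelian groups of non-prime-power order. As in [3], our partial difference sets are unions of level sets of one function. For the group $G$ in the abstract we construct $f:G\setminus\{0\}\to\mathbb Z_e$ such that
$$\sum_{x\ne0}\omega^{f(x)}\chi(x)=-n\,\omega^{f^*(\chi)}$$
for every non-principal character $\chi$ and every $e$-th root of unity $\omega\ne1$, where $f^*$ does not depend on $\omega$. Thus $f$ behaves like a weakly regular bent function with negative sign, although $e$ is prime to $|G|$.

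Two ideas are taken from the theory of Hadamard difference sets. The first is to combine half of a spread of $\mathbb F_{q^4}$ with cyclotomic classes. It is due to Xia [20], in the form given by Xiang and Chen [21]. The second is the composition method of Turyn [16, 17], which also underlies [13].

Those constructions use functions with values $\pm1$, for which the sign of the Fourier transform can be absorbed into the dual function. For $e\ge3$ the sign cannot be absorbed, and the spread and the cyclotomic classes contribute opposite signs. We arrange the two ingredients in $2\times2$ matrices and take a twisted trace of their product. The twist makes every term contain an odd number of cyclotomic factors.

Section 2 collects definitions and known results. The construction is in Section 3 and the converse is in Section 4. Section 5 compares the parameters with known ones and states what remains open.

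## 2 Preliminaries

All groups are finite, abelian and written additively. For a character $\chi$ of $G$ and $D\subseteq G$, put $\chi(D)=\sum_{x\in D}\chi(x)$.

Let $0\notin D=-D$. The *Cayley graph* generated by $D$ has vertex set $G$, with $x$ adjacent to $y$ when $x-y\in D$. The set $D$ is a regular *partial difference set* (PDS) if this graph is strongly regular. If $|G|=n^2$ and the graph has parameters (1), we call $D$ an *$NL_r$-set*. We allow the two trivial cases $D=\emptyset$, with $r=0$, and $D=G\setminus\{0\}$, with $r=n-1$.

The following facts are standard.

**Result 1** ([11]). *Let $|G|=n^2$, and let $D\subseteq G\setminus\{0\}$ have size $r(n+1)$.*

1. *$D$ is an $NL_r$-set if and only if $\chi(D)\in\{r,r-n\}$ for every non-principal character $\chi$.*
2. *In that case the dual set $D^*=\{\chi:\chi(D)=r-n\}$ is an $NL_r$-set in the character group, and $tD=D$ for every integer $t$ prime to $n$.*

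An association scheme is *amorphic* if every way of merging its non-identity classes gives an association scheme.

**Result 2** (van Dam [5]). *A decomposition of a complete graph into strongly regular graphs of negative Latin square type is an amorphic association scheme.*

The only Gauss sums we need are those of uniform cyclotomy.

**Result 3** ([1]). *Let $\psi$ be the canonical additive character of $\mathbb F_{q^4}$, and let $\theta$ be a non-trivial multiplicative character with $\theta^{q+1}=1$. Then*
$$\sum_{x\ne0}\theta(x)\psi(x)=-q^2 .$$

The last result is Ma's theorem on subsets of partial difference sets, specialized to the parameters (1). It is used only in Section 4.

**Result 4** ([10]; see also [11, Theorem 7.1] and [18, Proposition 2.1]). *Let $D$ be a non-trivial $NL_r$-set in a group $G$ of odd order. Let $H$ be a subgroup of order $h^2>1$ whose index is prime to $h$, and let $r_1$ be the least non-negative residue of $r$ modulo $h$. Then every non-principal character of $H$ takes the value $r_1$ or $r_1-h$ on $D\cap H$, and*
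$$|D\cap H|\in\{r_1(h+1),\ (h-r_1)(h-1)\}.$$

## 3 The construction

Fix $e\ge2$. We first work in one field $V=\mathbb F_{q^4}$, where $q\equiv-1\pmod{2e}$. Let $\gamma$ be a primitive element of $V$, and put $\varepsilon=\gamma^{(q^2+1)/2}$.

For $x=\gamma^j$, let $j'\in\{0,\dots,q^2\}$ be the residue of $j$ modulo $q^2+1$. Define
$$a(x)=j\bmod 2\in\{0,1\},\qquad S(x)=\lfloor j'/2\rfloor\in\mathbb Z_e,\qquad T(x)=\lfloor j/2\rfloor\in\mathbb Z_e .$$
These are well defined, since $2e$ and $q^2+1$ divide $q^4-1$. The function $S$ is constant on the cosets of $\mathbb F_{q^2}^*$, and $T$ is constant on the cyclotomic classes of order $2e$. As $q$ is odd, $(q^2+1)/2$ is odd, so $a(\varepsilon)=1$.

Let $\omega\ne1$ be an $e$-th root of unity. We define $2\times2$ matrices $M(x)$ and $N(u)$ for $x,u\in V$, with rows and columns indexed by $\{0,1\}$. Put $M(0)=N(0)=I$. For $x\neq 0$, put
$$M(x)=\begin{pmatrix}\omega^{S(x)}&0\\ \omega^{T(x)}&0\end{pmatrix}\ \text{ if }a(x)=0,\qquad
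M(x)=\begin{pmatrix}0&\omega^{T(x)}\\ 0&\omega^{S(x)}\end{pmatrix}\ \text{ if }a(x)=1 .$$
For $u\ne0$, put
$$N(u)=\begin{pmatrix}0&0\\ \omega^{T(1/u)}&\omega^{S(\varepsilon/u)}\end{pmatrix}\ \text{ if }a(u)=0,\qquad
N(u)=\begin{pmatrix}\omega^{S(\varepsilon/u)}&\omega^{T(1/u)}\\ 0&0\end{pmatrix}\ \text{ if }a(u)=1 .$$
Finally, let
$$Z=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad P=\begin{pmatrix}0&1\\1&0\end{pmatrix}.$$

**Lemma 1.** *For every $u\in V$,*
$$\sum_{x\in V}M(x)\psi(ux)=q^2\,Z\,N(u)\,Z .$$

*Proof.* Conjugation by $Z$ fixes the diagonal entries and negates the other two. Let $b\in\{0,1\}$.

First consider the entry $(b,b)$. The subspaces $L_j=\gamma^j\mathbb F_{q^2}$, $0\le j\le q^2$, form a spread of $V$. Since $q^2+1$ is even, $a(x)\equiv j\pmod 2$ on $L_j\setminus\{0\}$. We claim that
$$M(x)_{bb}=\sum_{i=0}^{(q^2-1)/2}\omega^i\,1_{L_{2i+b}}(x)\qquad(x\in V). \tag{2}$$
For $x\ne0$ this is the definition. For $x=0$ the right side equals $1$, because $e$ divides $(q^2-1)/2$.

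The kernel of the trace from $V$ to $\mathbb F_{q^2}$ is $\varepsilon\mathbb F_{q^2}$. Hence $\sum_{x\in L_j}\psi(ux)$ equals $q^2$ if $u=0$ or $\varepsilon/u\in L_j$, and equals $0$ otherwise. By (2),
$$\sum_xM(x)_{bb}\,\psi(ux)=\begin{cases}q^2,&u=0,\\ q^2M(\varepsilon/u)_{bb},&u\ne0.\end{cases}$$
Now $a(\varepsilon/u)=1-a(u)$. So $M(\varepsilon/u)_{bb}$ equals $\omega^{S(\varepsilon/u)}$ if $a(u)=1-b$, and equals $0$ otherwise. This is $N(u)_{bb}$.

Next consider the entry $(1-b,b)$, and write $\tau(x)=M(x)_{1-b,b}$. Then $\tau(0)=0$. The value $\tau(\gamma^j)$ depends only on $j$ modulo $2e$, and its sum over one period is $\sum_{i=0}^{e-1}\omega^i=0$. Therefore, on $V\setminus\{0\}$, the function $\tau$ is a linear combination of non-trivial multiplicative characters $\theta$ with $\theta^{2e}=1$.

Since $2e$ divides $q+1$, Result 3 gives $\sum_{x\ne0}\theta(x)\psi(ux)=-q^2\theta(1/u)$ for each such $\theta$ and each $u\ne0$. Hence
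$$\sum_x\tau(x)\psi(ux)=\begin{cases}0,&u=0,\\ -q^2\tau(1/u),&u\ne0.\end{cases}$$
Now $a(1/u)=a(u)$. So $\tau(1/u)$ equals $\omega^{T(1/u)}$ if $a(u)=b$, and equals $0$ otherwise. This is $N(u)_{1-b,b}$. ∎

For the rest of this section, $q_1,\dots,q_s$ are prime powers congruent to $-1$ modulo $2e$, not necessarily distinct, and
$$G=\mathbb F_{q_1^4}\times\cdots\times\mathbb F_{q_s^4},\qquad n=(q_1\cdots q_s)^2 .$$
A subscript $i$ refers to the $i$-th field. The characters of $G$ are $\chi_u(x)=\prod_i\psi_i(u_ix_i)$, where $u\in G$. Define
$$F_\omega(x)=\operatorname{tr}\big(P\,M_1(x_1)\cdots M_s(x_s)\big),\qquad
F^*_\omega(u)=\operatorname{tr}\big(P\,N_1(u_1)\cdots N_s(u_s)\big).$$

**Lemma 2.** *We have $F_\omega(0)=F_\omega^*(0)=0$. There are functions $f,f^*:G\setminus\{0\}\to\mathbb Z_e$, independent of $\omega$, such that $F_\omega(x)=\omega^{f(x)}$ and $F^*_\omega(u)=\omega^{f^*(u)}$ for all $x,u\ne0$.*

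*Proof.* The first assertion holds because $\operatorname{tr}P=0$.

Treat $\omega$ as a symbol satisfying only $\omega^e=1$. Call a matrix a *column matrix* if one of its columns is zero and the other consists of two powers of $\omega$. A product of two column matrices is again a column matrix.

If $x\ne0$, each $M_i(x_i)$ is either $I$ or a column matrix, and at least one of them is a column matrix. So their product $C$ is a column matrix. Exactly one of $C_{01}$ and $C_{10}$ is non-zero. Hence $\operatorname{tr}(PC)=C_{01}+C_{10}$ is a single power of the symbol $\omega$.

The same argument with rows in place of columns applies to $F^*_\omega$. ∎

**Remark 1.** The function $f$ has a direct description. List the non-zero coordinates of $x$ in order, and let $b_1,\dots,b_l$ be their values under $a$. Put $b_0=1-b_l$. The $j$-th of these coordinates contributes its $S$-value if $b_j=b_{j-1}$, and its $T$-value otherwise. Then $f(x)$ is the sum of the contributions. For $s=2$ and $x,y\ne0$, this gives $f(x,0)=T_1(x)$, $f(0,y)=T_2(y)$ and
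$$f(x,y)=\begin{cases}T_1(x)+S_2(y),&a_1(x)=a_2(y),\\ S_1(x)+T_2(y),&a_1(x)\ne a_2(y).\end{cases}$$

**Proposition 1.** *For every $e$-th root of unity $\omega\ne1$,*
$$\sum_{x\ne0}\omega^{f(x)}\chi_u(x)=\begin{cases}0,&u=0,\\ -n\,\omega^{f^*(u)},&u\ne0.\end{cases} \tag{3}$$

*Proof.* The trace defining $F_\omega$ is linear in each factor $M_i(x_i)$. We apply Lemma 1 to every factor, and then use $Z^2=I$ and $ZPZ=-P$:
$$\sum_{x\in G}F_\omega(x)\chi_u(x)=n\operatorname{tr}\big(P\,Z\,N_1(u_1)\cdots N_s(u_s)\,Z\big)=-n\,F^*_\omega(u).$$
By Lemma 2, this is (3). ∎

We can now prove the main result.

**Theorem 1.** *Let $C\subseteq\mathbb Z_e$, and let*
$$D_C=\{x\in G\setminus\{0\}: f(x)\in C\}.$$
*Then $D_C$ is a PDS in $G$ with parameters $(n^2,\ r(n+1),\ r^2+3r-n,\ r^2+r)$, where*
$$r=|C|\,\frac{n-1}{e}.$$

*Proof.* Each $q_i^2$ is congruent to $1$ modulo $e$, so $r$ is an integer. For $c\in\mathbb Z_e$, write $D_c=f^{-1}(c)$. Then
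$$\chi_u(D_c)=\frac1e\sum_{\omega^e=1}\omega^{-c}\sum_{x\ne0}\omega^{f(x)}\chi_u(x).$$
For $u=0$, equation (3) shows that only $\omega=1$ contributes. Thus $|D_c|=(n^2-1)/e$.

For $u\ne0$, the inner sum for $\omega=1$ is $-1$. By (3),
$$\chi_u(D_c)=\frac1e\Big(-1-n\sum_{\omega\ne1}\omega^{f^*(u)-c}\Big)=\begin{cases}\dfrac{n-1}e-n,&f^*(u)=c,\\[2mm] \dfrac{n-1}e,&f^*(u)\ne c.\end{cases}$$
Summing over $c\in C$ gives $|D_C|=r(n+1)$, and $\chi_u(D_C)\in\{r,r-n\}$ for all $u\ne0$. Result 1 completes the proof. ∎

Either the density or the prime divisors of the group can be prescribed.

**Corollary 1.**

1. *For every rational $\rho$ with $0<\rho<1$ and every $s\ge1$, there are infinitely many abelian groups whose order has exactly $s$ prime divisors and which contain a negative Latin square type PDS of density $\rho$.*
2. *Let $m>1$ be odd and square-free. For infinitely many primes $e$, the group $\mathbb Z_m^{2(e-1)}$ contains negative Latin square type PDSs of all the densities $j/e$, $0<j<e$. In particular, the densities occurring in the groups $\mathbb Z_m^t$, $t\ge1$, are dense in $[0,1]$.*

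*Proof.* (1) Write $\rho=j/e$. By Dirichlet's theorem there are infinitely many primes congruent to $-1$ modulo $2e$. Take any $s$ of them as the $q_i$.

(2) By Dirichlet's theorem there are infinitely many primes $e\equiv1\pmod4$ which are quadratic non-residues modulo every prime $p\mid m$. Quadratic reciprocity gives $p^{(e-1)/2}\equiv-1\pmod e$. This congruence also holds modulo $2e$, since $p$ is odd. Take the numbers $p^{(e-1)/2}$, $p\mid m$, as the $q_i$. ∎

Theorem 1 and Result 2 give the next statement at once.

**Theorem 2.** *The Cayley graphs generated by the sets $D_c$, $c\in\mathbb Z_e$, form an amorphic association scheme of class $e$ on $G$. All its classes are of negative Latin square type and have valency $(n^2-1)/e$.*

We end this section with an application to distance-regular graphs. For prime powers $v$, graphs with the intersection array below are due to Mathon [2, Section 12.5].

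**Theorem 3.** *Let $v=n^2$ and $c=(v-1)/e$. There is a distance-regular antipodal $e$-fold cover of $K_{v+1}$ with intersection array*
$$\{v,\ (e-1)c,\ 1;\ 1,\ c,\ v\}.$$

*Proof.* The level sets of $f$ have real character values, so $f(-x)=f(x)$. On pairs of distinct elements of $G\cup\{\infty\}$, define a symmetric function $w$ by
$$w(x,y)=f(x-y),\qquad w(x,\infty)=0\qquad(x,y\in G).$$
Take $(G\cup\{\infty\})\times\mathbb Z_e$ as the vertex set. Join $(x,i)$ to $(y,j)$ when $x\ne y$ and $i+j=w(x,y)$. This graph is an $e$-fold cover of $K_{v+1}$.

We claim that, for $x\ne y$ and $\omega\ne1$,
$$\sum_{z\ne x,y}\omega^{w(x,z)-w(y,z)}=0. \tag{4}$$
If $\infty\in\{x,y\}$, this is the case $u=0$ of (3). Otherwise, note that by (3) the Fourier transform of $F_\omega$ has squared modulus $v$ at every $u\ne0$ and vanishes at $u=0$. Hence
$$\sum_{z\in G}F_\omega(x-z)\overline{F_\omega(y-z)}=-1.$$
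The term $z=\infty$ adds $1$, which proves (4).

By (4), the difference $w(x,z)-w(y,z)$ takes each value in $\mathbb Z_e$ exactly $c$ times. So any two vertices in different fibres have exactly $c$ common neighbours. Two distinct vertices in one fibre are non-adjacent and have no common neighbour, and are therefore at distance $3$. The intersection array follows. ∎

## 4 A converse

We now show that the congruences on the $q_i$ are close to necessary when the $q_i$ are distinct primes. As in [18], we combine Result 4 with a congruence for intersections with cosets, due to Leung, Ma and Schmidt [9]. We apply Result 4 to both $D$ and its dual.

**Lemma 3.** *Let $G=H\times K$ have odd order, where $K$ is the Sylow $p$-subgroup, $|H|=h^2>1$ and $|K|=k^2>1$. Let $D$ be a non-trivial $NL_r$-set in $G$, and write $r=\ell h+r_1$ with $0\le r_1<h$. Assume that $p\ge5$ or that $\ell$ is even. Then $p-1$ divides $\ell$, the set $D\cap H$ is an $NL_{r_1}$-set in $H$, and*
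$$|D\cap K|=\ell(h+k)-r_1(k-1). \tag{5}$$

*Proof.* Let $K^\perp$ be the group of characters that are trivial on $K$. It has order $h^2$. Put $A=D\cap H$ and $A^*=D^*\cap K^\perp$. Let $\delta$ denote the indicator function of the identity, and put
$$\varphi=1_D-r\delta,\qquad \varphi^*=1_{D^*}-r\delta .$$
By Result 1, $\sum_x\varphi(x)\chi(x)=-hk\,\varphi^*(\chi)$ for every character $\chi$, including the principal one. For $x\in H$, Fourier inversion gives
$$c(x):=\frac1k\sum_{y\in K}\varphi(x+y)=\frac1h\Big(r-\sum_{\chi\in A^*}\overline{\chi(x)}\Big).$$
Result 4, applied to $D^*$ and $K^\perp$, shows that $c(x)\in\{\ell,\ell+1\}$ for $x\ne0$.

Let $E=\{x\in H\setminus\{0\}:c(x)=\ell+1\}$. We have $\sum_{x\in H}c(x)=rh$ and $c(0)=(r-|A^*|)/h$. Therefore $|E|=hr_1+(|A^*|-r_1)/h$. By Result 4,
$$|E|\in\{r_1(h+1),\ (r_1+1)(h-1)\},\qquad |A|\in\{r_1(h+1),\ (h-r_1)(h-1)\}. \tag{6}$$

Choose an integer $t\equiv1\pmod{h^2}$ of multiplicative order $p-1$ modulo $k^2$. Multiplication by $t$ preserves $D$ and fixes $H$ pointwise. All its orbits on $K\setminus\{0\}$ have length $p-1$. Thus $|D\cap(x+K)|\equiv1_A(x)\pmod{p-1}$ for $x\in H$. Since $k\equiv1\pmod{p-1}$, we obtain
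$$1_A(x)-1_E(x)\equiv\ell\pmod{p-1}\qquad(x\in H\setminus\{0\}). \tag{7}$$

We claim that $A=E$. If $\ell$ is even, this follows from (7) modulo $2$. If $p\ge5$, then (7) shows that $1_A-1_E$ is constant on $H\setminus\{0\}$. Suppose the constant is non-zero. Then one of $A,E$ is empty and the other has size $h^2-1$. By (6), the empty set forces $r_1=0$. Both sets then have size at most $h(h-1)$, a contradiction. So $A=E$, and (7) shows that $p-1$ divides $\ell$.

If $|A|\ne r_1(h+1)$, then (6) gives $|A|=(r_1+1)(h-1)=(h-r_1)(h-1)$. This forces $r_1=(h-1)/2$, and then $|A|=r_1(h+1)$ after all. Hence $|A|=r_1(h+1)$, and $A$ is an $NL_{r_1}$-set by Results 1 and 4.

Finally, counting $D$ over the cosets of $K$ gives
$$r(hk+1)=|D\cap K|+k\big(\ell(h^2-1)+r_1(h+1)\big),$$
which simplifies to (5). ∎

**Theorem 4.** *Let $m$ be a product of at least two distinct primes, all greater than $3$. Put $n=m^2$ and $g=\gcd\{p+1: p\text{ prime},\ p\mid m\}$.*

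1. *If an abelian group of order $m^4$ contains an $NL_r$-set, then $r=j(n-1)/g$ for some integer $j$.*
2. *For every even $j$ with $0\le j\le g$, the group $\mathbb Z_m^4$ contains an $NL_r$-set with $r=j(n-1)/g$.*

*Proof.* Part (2) is trivial if $g=2$. Otherwise it is Theorem 1 with $e=g/2$.

For (1) we use induction on the number of prime divisors of $m$. It suffices to show that the density $\rho=r/(n-1)$ satisfies $(p+1)\rho\in\mathbb Z$ for every prime $p\mid m$. We may assume that the $NL_r$-set $D$ is non-trivial.

Let $p<p'$ be the two smallest prime divisors of $m$. Apply Lemma 3 to the Sylow $p$-subgroup $K$, so that $k=p^2$. Put
$$\alpha=\frac{\ell}{k-1},\qquad \rho_H=\frac{|D\cap H|}{h^2-1}=\frac{r_1}{h-1},\qquad \rho_K=\frac{|D\cap K|}{k^2-1}.$$
These three numbers lie in $[0,1]$, and $(p+1)\alpha\in\mathbb Z$ because $p-1$ divides $\ell$. Dividing (5) by $k-1$ gives
$$(k+1)\rho_K+(h-1)\rho_H=(h+k)\alpha . \tag{8}$$
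We shall prove that $\rho_H=\alpha$. This implies $r=\alpha\big((k-1)h+h-1\big)$, that is, $\rho=\alpha$.

Suppose first that $m=pp'$. Exchanging the roles of $H$ and $K$ gives a number $\alpha'$ with $(p'+1)\alpha'\in\mathbb Z$ and
$$(k-1)\rho_K+(h+1)\rho_H=(h+k)\alpha' .$$
Subtracting this from (8), we get
$$2(\rho_K-\rho_H)=(p^2+p'^2)(\alpha-\alpha').$$
Both $p+1$ and $p'+1$ are even. So if $\alpha\ne\alpha'$, then $|\alpha-\alpha'|\ge 2/\big((p+1)(p'+1)\big)$, and
$$|\rho_K-\rho_H|\ge\frac{p^2+p'^2}{(p+1)(p'+1)}>1 .$$
This is impossible. Hence $\alpha=\alpha'$ and $\rho_K=\rho_H$. By (8), $\rho_H=\alpha$. Thus $\rho=\alpha=\alpha'$, as required.

Now suppose that $m$ has a third prime divisor $p''>p'$. By induction applied to $D\cap H$, we have $(\tilde p+1)\rho_H\in\mathbb Z$ for every prime $\tilde p\mid h$. Write (8) as
$$(h-1)(\alpha-\rho_H)=(k+1)(\rho_K-\alpha).$$
If $\alpha\ne\rho_H$, then $|\alpha-\rho_H|\ge1/\big((p+1)(p'+1)\big)$, and so
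$$h-1\le(p^2+1)(p+1)(p'+1)\le (p'^2-1)\,p''^2 .$$
This contradicts $h\ge p'^2p''^2$. Hence $\rho=\alpha=\rho_H$, and the induction is complete. ∎

For odd denominators the two parts of Theorem 4 agree.

**Corollary 2.** *Let $m$ be as in Theorem 4, and let $\rho\in(0,1)$ be a rational number whose reduced denominator $d$ is odd. Some abelian group of order $m^4$ contains a negative Latin square type PDS of density $\rho$ if and only if every prime divisor of $m$ is congruent to $-1$ modulo $d$.*

Lemma 3 also gives a negative answer to the open problem that concludes [18].

**Corollary 3.** *Let $q$ be a power of a prime $p\ge5$. No abelian group of order $9q^4$ contains an $NL_r$-set with $r=(3q^2+1)/4$.*

*Proof.* Suppose that $D$ is such a set. Apply Lemma 3 with $K$ the Sylow $3$-subgroup. Here $h=q^2>r$, so $\ell=0$ and $|D\cap H|=r(q^2+1)$. By Result 1(2), $p-1$ divides this number.

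Write $q^2=1+8w$. Then $r(q^2+1)=2+20w+48w^2$, and $p-1$ divides $4w=(q-1)(q+1)/2$. Hence $p-1$ divides $2$, a contradiction. ∎

## 5 Newness

When all the $q_i$ are powers of one prime, the parameters in Theorem 1 are already given by uniform cyclotomy [1]. When $|C|=e/2$, they are the Paley parameters obtained by Polhill [13].

In every other non-trivial case, $n$ is not a prime power and the density differs from $1/2$ by at least $1/(2e)$. Since $n\ge(2e-1)^4$, the value of $r$ is far from $n/2$. These parameters therefore belong to none of the families listed in Section 1, and no isomorphism test is needed to separate the graphs from those families. We know of no earlier construction of these graphs, Cayley or otherwise. Nor do we know an earlier construction of the covers in Theorem 3 with $e\ge3$ and $v$ not a prime power.

Table 1 lists some of the smallest cases with $|C|=1$.

**Table 1.** Strongly regular graphs from Theorem 1

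| $G$ | $e$ | $n$ | $r$ | $(v,k,\lambda,\mu)$ |
|---|---|---|---|---|
| $\mathbb Z_5^4\times\mathbb Z_{11}^4$ | 3 | 3025 | 1008 | $(9150625,\ 3050208,\ 1016063,\ 1017072)$ |
| $\mathbb Z_5^4\times\mathbb Z_{17}^4$ | 3 | 7225 | 2408 | $(52200625,\ 17400208,\ 5798463,\ 5800872)$ |
| $\mathbb Z_7^4\times\mathbb Z_{23}^4$ | 4 | 25921 | 6480 | $(671898241,\ 167974560,\ 41983919,\ 41996880)$ |
| $\mathbb Z_3^8\times\mathbb Z_{19}^4$ | 5 | 29241 | 5848 | $(855036081,\ 171007216,\ 34187407,\ 34204952)$ |

**Remark 2.** Theorem 4 is not a complete classification. It leaves open the odd values of $j$ other than $j=g/2$, which is covered by [13]. The smallest undecided case is density $1/6$ in $\mathbb Z_5^4\times\mathbb Z_{11}^4$. The construction also gives nothing in even order, because it relies on the division of each field into squares and non-squares.

## References

1. L. D. Baumert, W. H. Mills, R. L. Ward, Uniform cyclotomy, *J. Number Theory* 14 (1982), 67–82.
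2. A. E. Brouwer, A. M. Cohen, A. Neumaier, *Distance-Regular Graphs*, Springer, 1989.
3. Y. M. Chee, Y. Tan, X. D. Zhang, Strongly regular graphs constructed from $p$-ary bent functions, *J. Algebraic Combin.* 34 (2011), 251–266.
4. Y. Q. Chen, On the existence of abelian Hadamard difference sets and a new family of difference sets, *Finite Fields Appl.* 3 (1997), 234–256.
5. E. R. van Dam, Strongly regular decompositions of the complete graph, *J. Algebraic Combin.* 17 (2003), 181–201.
6. J. A. Davis, Q. Xiang, Amorphic association schemes with negative Latin square-type graphs, *Finite Fields Appl.* 12 (2006), 595–612.
7. T. Feng, B. Wen, Q. Xiang, J. Yin, Partial difference sets from quadratic forms and $p$-ary weakly regular bent functions, arXiv:1002.2797.
8. L. K. Jørgensen, M. Klin, Switching of edges in strongly regular graphs I. A family of partial difference sets on 100 vertices, *Electron. J. Combin.* 10 (2003), R17.
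9. K. H. Leung, S. L. Ma, B. Schmidt, Proper partial geometries with Singer groups and pseudogeometric partial difference sets, *J. Combin. Theory Ser. A* 115 (2008), 147–177.
10. S. L. Ma, On subsets of partial difference sets, *Discrete Math.* 125 (1994), 263–272.
11. S. L. Ma, A survey of partial difference sets, *Des. Codes Cryptogr.* 4 (1994), 221–261.
12. J. Polhill, Paley type partial difference sets in non $p$-groups, *Des. Codes Cryptogr.* 52 (2009), 163–169.
13. J. Polhill, Paley partial difference sets in groups of order $n^4$ and $9n^4$ for any odd $n>1$, *J. Combin. Theory Ser. A* 117 (2010), 1027–1036.
14. J. Sánchez Menchén, D. Schwarz, S. Brouhard, J. Martin, B. Rebele-Henry, S. Ritchie, Negative Latin-square-type partial difference sets in non-elementary abelian 2-groups, arXiv:2607.19842.
15. Y. Tan, A. Pott, T. Feng, Strongly regular graphs associated with ternary bent functions, *J. Combin. Theory Ser. A* 117 (2010), 668–682.
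16. R. J. Turyn, On $C$-matrices of arbitrary powers, *Canad. J. Math.* 23 (1971), 531–535.
17. R. J. Turyn, A special class of Williamson matrices and difference sets, *J. Combin. Theory Ser. A* 36 (1984), 111–115.
18. Z. Wang, New necessary conditions for (negative) Latin square type partial difference sets in abelian groups, arXiv:1905.03730.
19. R. M. Wilson, Q. Xiang, Constructions of Hadamard difference sets, *J. Combin. Theory Ser. A* 77 (1997), 148–160.
20. M.-Y. Xia, Some infinite classes of special Williamson matrices and difference sets, *J. Combin. Theory Ser. A* 61 (1992), 230–242.
21. Q. Xiang, Y. Q. Chen, On Xia's construction of Hadamard difference sets, *Finite Fields Appl.* 2 (1996), 87–95.
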